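# Vacuum lifetime limits on two Higgs doublet models with a pseudoscalar mediator to Dark Matter

Claude

*Autonomous unpublished manuscript*

## Abstract

LHC constraints on the two Higgs doublet model with a pseudoscalar mediator are usually quoted in a benchmark with quartic portal couplings equal to 3. We derive a closed-form upper bound on the tree-level action for decay of the electroweak vacuum, and apply it to this benchmark and its extensions. The vacuum is short-lived whenever $m_0=(M_a^2\cos^2\theta+M_A^2\sin^2\theta)^{1/2}<384$ GeV. A singlet self-coupling allowed by unitarity cannot reduce this limit below 272 GeV. Both limits hold for every Dark Matter mass, $\tan\beta$, $M_H$ and $M_{H^\pm}$. They exclude regions which LHC measurements left open, including two complete scan planes of the model as usually defined. We also determine exactly where the vacuum is absolutely stable in the main benchmark plane, apart from its low-mass edges, and give a stable benchmark with the same resonant collider signatures.

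## 1 Introduction

The two Higgs doublet model with a pseudoscalar mediator (2HDM+a) [1,2] is a standard framework for Dark Matter (DM) searches at the LHC, usually with the parameters recommended in Ref. [3]. Butterworth, Habedank, Pani and Vaitkus [4] confronted it with unfolded LHC measurements. They also varied the Higgs mass splittings, the DM mass, the mixing angles and the degree of alignment. Much of this wider space survived. For example, at $M_a=250$ GeV the range $0.5<\tan\beta<30$ remained allowed, almost independently of the DM mass.

Full Run 2 searches [5–7] and later reinterpretations of measurements [8] have since tightened the collider limits. The ATLAS combination reaches $M_a\approx560$ GeV at $M_A=1.2$ TeV, $\tan\beta=1$ and light DM [5]. The missing-momentum searches lose most of their power when $a\to\chi\bar\chi$ closes, however. The ATLAS $t\bar t$ search, which does not need this decay, excludes $\tan\beta<1.1$ across its mediator mass range in the low-mixing benchmark [6].

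The vacuum provides a constraint which is independent of production rates and branching fractions. Abe, Fujiwara, Hisano and Shoji [9] showed that large portal couplings generate a deeper singlet vacuum, and derived the condition for avoiding it. They treated the remaining vacua numerically and remarked, from numerical estimates, that the lifetime is mostly short. Ref. [10] discussed the role of the singlet self-coupling and left the global minimum open. Busoni et al. [11] obtained decay rates in the large-field regime, which requires a negative quartic direction.

A deeper vacuum does not by itself exclude a model, since ours might be long-lived. The aim of this paper is to bound the lifetime analytically, including when the quartic potential is positive, and to turn that bound into exclusions. To our knowledge these are the first lifetime limits on the LHC benchmark planes.

Section 2 derives the bound and a complementary stability criterion. Sections 3–7 apply them to the scans of Ref. [4], and Section 8 gives a stable benchmark. No simulation is used, and all our limits follow by arithmetic from the formulae given.

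## 2 Methodology

### 2.1 The potential

With $K_i=H_i^\dagger H_i$ and $z=H_1^\dagger H_2$, the potential is

$$
\begin{aligned}
V={}&\mu_1K_1+\mu_2K_2+\mu_3(z+z^*)+\lambda_1K_1^2+\lambda_2K_2^2+\lambda_3K_1K_2+\lambda_4|z|^2+\lambda_5(z^2+z^{*2})\\
&+\tfrac12m_P^2P^2+ib_PP(z-z^*)+P^2(\lambda_{P1}K_1+\lambda_{P2}K_2)+\tfrac14\lambda_aP^4 .
\end{aligned}\tag{1}
$$

The model of Ref. [3], used in Ref. [4], has $\lambda_a=0$. We keep $\lambda_a$ because it could stabilise the vacuum without changing the signals. The $PP\to PP$ entry of the high-energy scattering matrix is $3\lambda_a$, and unitarity bounds the eigenvalues of this matrix by $8\pi$ [9]. Hence $\lambda_a\le8\pi/3$.

Parameters take the values in Table 1 unless stated otherwise. We set $M_h=125$ GeV, measure masses in units of $v=246$ GeV where no unit is shown, and put $V=0$ in the electroweak vacuum.

*Table 1: Default parameters, as in Refs. [3,4].*

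| $M_H,M_A,M_{H^\pm}$ | $M_a$ | $M_\chi$ | $\tan\beta$ | $\sin\theta$ | $g_\chi$ | $\sin(\beta-\alpha)$ | $\lambda_3,\lambda_{P1},\lambda_{P2}$ |
|---|---|---|---|---|---|---|---|
| 600 GeV | 250 GeV | 10 GeV | 1 | 0.35 | 1 | 1 | 3 |

In the Higgs basis we can choose a gauge in which

$$
\cos\beta\,H_1+\sin\beta\,H_2=\frac1{\sqrt2}\binom{0}{\phi},\qquad
\Phi'\equiv-\sin\beta\,H_1+\cos\beta\,H_2=\frac1{\sqrt2}\binom{C}{H_0+iA_0}.
$$

The vacuum has $\phi=1$, with all other fields zero. The CP-odd mass matrix has $PP$, $A_0A_0$ and off-diagonal entries $m_0^2$, $M_0^2$ and $-b$, where

$$
m_0^2=M_a^2\cos^2\theta+M_A^2\sin^2\theta,\qquad
M_0^2=M_A^2\cos^2\theta+M_a^2\sin^2\theta,\qquad
b=(M_A^2-M_a^2)\sin\theta\cos\theta .
$$

Its determinant is $m_0^2M_0^2-b^2=M_a^2M_A^2$.

On the plane $\Phi'=0$ the potential takes the form

$$
V=\tfrac14\lambda(\phi^2-1)^2+\tfrac12s^2\left[m^2+\zeta(\phi^2-1)\right]+\tfrac14\lambda_ss^4,\tag{2}
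$$

with $s=P$, $m=m_0$, $\lambda_s=\lambda_a$ and

$$
\zeta=\lambda_P\equiv\lambda_{P1}\cos^2\beta+\lambda_{P2}\sin^2\beta,\qquad
2\lambda=M_h^2\sin^2(\beta-\alpha)+M_H^2\cos^2(\beta-\alpha).\tag{3}
$$

In the alignment limit $\lambda=0.1291$.

For alignment, $\tan\beta=1$ and $\lambda_{P1}=\lambda_{P2}$, the full potential is (Appendix A)

$$
V=\tfrac14\lambda\left[(X-1)^2+Y^2\right]+\tfrac12\sum_is_i^2\left[M_i^2+\zeta_i(X-1)\right]
+\tfrac12P^2\left[m_0^2+\lambda_P(X-1+Y)\right]+\tfrac14\lambda_aP^4-b\,\phi A_0P.\tag{4}
$$

Here $s_i=(H_0,A_0,C)$, $M_i=(M_H,M_0,M_{H^\pm})$, $X=\phi^2$, $Y=\sum_is_i^2$, and

$$
\zeta_i=M_i^2-M^2+\lambda,\qquad M^2=2M_{H^\pm}^2-M_H^2+2\lambda-\lambda_3.\tag{5}
$$

Each $(\phi,s_i)$ plane therefore also has the form (2), with $\lambda_s=\lambda$.

### 2.2 A bound on the decay exponent

The decay rate per unit volume is proportional to $e^{-B}$, where $B$ is the least bounce action [12]. Following Ref. [13], we use the tree-level potential and call the vacuum short-lived, and the parameter point excluded, if $B<390$.

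For a Euclidean field configuration tending to the vacuum at infinity, let $T$ be the kinetic integral and $U=\int V\,d^4x$. Dilating it by a factor $R$ gives the action $TR^2+UR^4$. For $U<0$ the maximum over $R$ is $T^2/4|U|$, and

$$
B=\inf_{U<0}\frac{T^2}{4|U|}.\tag{6}
$$

This is the principle of Coleman, Glaser and Martin [14], extended to several fields by Brezis and Lieb [15]. Their theorem covers a quartic polynomial $V$ which is non-negative near the vacuum, is negative somewhere, and has a non-negative quartic part. The infimum is then attained by a solution with the least action among all non-trivial finite-action solutions. If the quartic part is negative somewhere, the infimum may be approached only by shrinking bubbles, and we keep (6) as the definition of the exponent.

Any trial configuration thus bounds $B$ from above, an idea used for example in Ref. [16]. Restricting the trial fields to one plane preserves the inequality.

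**Lifetime bound.** Suppose the potential has the form (2) on some plane, with $\lambda_s\ge0$. For any $k>0$ define

$$
\Delta=\frac{c_k\zeta-m^2}{\sqrt k},\qquad c_k=\frac{k(2k+3)}{(k+1)(2k+1)} .
$$

If $\Delta>0$ and $12\Delta^2>11\lambda\lambda_s$, then

$$
\boxed{\,B\le\frac{9\pi^3}{4}\;\frac{12\Delta+11\lambda+3\lambda_s}{12\Delta^2-11\lambda\lambda_s}\,}\tag{7}
$$

To prove this, let $r$ be the Euclidean radius, put $f=e^{-r^4}$, and take

$$
\phi=1-f,\qquad s=w^{1/2}k^{1/4}f^k,\qquad w>0 .
$$

With $u=r^4$ the measure is $\tfrac12\pi^2du$, so

$$
\int f^j\,d^4x=\frac{\pi^2}{2j},\qquad
\frac12\int(\nabla f^k)^2d^4x=4\pi^2k^2\int_0^\infty u^{3/2}e^{-2ku}du=\frac{\tau}{\sqrt k},\qquad \tau^2=\frac{9\pi^5}{32}.
$$

Hence $T=\tau(1+w)$. Since $\phi^2-1=-2f+f^2$, the three terms of (2) integrate to

$$
\frac{\lambda\pi^2}{8}\left(2-\frac43+\frac14\right),\qquad
\frac{\pi^2w}{8\sqrt k}\left[m^2-\zeta\left(\frac{4k}{2k+1}-\frac{k}{k+1}\right)\right],\qquad
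\frac{\pi^2\lambda_sw^2}{32}.
$$

The coefficient of $\zeta$ in round brackets is $c_k$, so $U=-\frac{\pi^2}{96}D(w)$ with $D(w)=12\Delta w-11\lambda-3\lambda_sw^2$. Whenever $D>0$, Eq. (6) gives

$$
B\le\frac{27\pi^3}{4}\,\frac{(1+w)^2}{D(w)} .
$$

The best choice is $w=(6\Delta+11\lambda)/(6\Delta+3\lambda_s)$, for which

$$
\frac{D(w)}{(1+w)^2}=\frac{3(12\Delta^2-11\lambda\lambda_s)}{12\Delta+11\lambda+3\lambda_s}>0 .
$$

This proves (7).

Requiring the right-hand side of (7) to be below 390 gives a quadratic inequality for $\Delta$. For $\lambda=0.1291$, rounding conservatively, the vacuum is short-lived if for some $k$

$$
m^2<c_k\zeta-\sqrt k\left(0.0895+\sqrt{0.0292+0.1631\,\lambda_s}\right).\tag{8}
$$

Lowering $\lambda_s$ lowers $V$ everywhere, so a limit obtained at one value holds at all smaller values. Taking $k=1$ and $\lambda_a=8\pi/3$, any aligned 2HDM+a with a long-lived vacuum must satisfy

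$$
\lambda_{P1}\cos^2\beta+\lambda_{P2}\sin^2\beta<1.2\,\frac{m_0^2}{v^2}+1.53 .\tag{9}
$$

We also use the known bound $B\le8\pi^2/(3|\lambda_n|)$ for a direction with negative quartic potential $\lambda_n\varphi^4/4$ (see Ref. [11]). It follows from (6) by shrinking a bubble until the dimensionful terms are negligible. Along $\phi=s_i$ in (4) we have $\lambda_n=(\lambda+\zeta_i)/2$, so the vacuum is short-lived if

$$
M_i^2-M^2+2\lambda<-0.135 .\tag{10}
$$

### 2.3 Absolute stability

To see how far these limits could be improved, we need to know where the vacuum cannot decay at all. Define

$$
\sigma=\sqrt{\lambda\lambda_a},\qquad \kappa=m_0^2-\lambda_P+\sigma .
$$

**Stability criterion.** Consider the potential (4) with $\lambda_a\ge0$ and $\lambda_P\ge\sigma$. If the electroweak vacuum is a global minimum, then

$$
\kappa\ge0,\qquad M^2\ge0,\qquad M_i^2\ge M^2-2\lambda\quad\text{for all }i.\tag{11}
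$$

These conditions are also sufficient, provided that

$$
b^2\le\lambda_PM_0^2,\qquad b^2\le M^2m_0^2+\kappa M_0^2 .\tag{12}
$$

If in addition $M_H^2\ge M^2$, they are sufficient for every $\tan\beta$.

The necessary conditions are known. The first is that of Ref. [9] and holds for any $\tan\beta$. The second excludes a second 2HDM vacuum [17], and the third is boundedness from below. What we add is sufficiency against all field directions, including those which break CP or electric charge. The proof is in Appendix B.

## 3 Benchmarks with degenerate heavy Higgs bosons

At the default point $m_0^2=1.635$. Taking $k=1$ gives $\Delta=0.865$, and (7) yields

$$
B<92\quad(\lambda_a=0),\qquad B<137\quad(\lambda_a=1),\qquad B<389\quad(\lambda_a=3.5).
$$

The default point is therefore excluded, both as defined and for any $\lambda_a\le3.5$. For $\lambda_a>0$ its quartic potential is strictly positive, so neither the usual boundedness conditions nor the large-field rate detects this decay. Absolute stability would need $\lambda_a\ge1.365^2/\lambda\approx14.4$, beyond the unitarity limit.

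Table 2 gives the general limits from (8), alongside the region where $\kappa<0$. They do not depend on $\tan\beta$, $M_H$, $M_{H^\pm}$, $\lambda_3$, the DM parameters or the Yukawa type.

*Table 2: Limits in GeV for alignment and $\lambda_{P1}=\lambda_{P2}=3$. The $M_a$ columns assume $M_A=600$ GeV and $\sin\theta=0.35$. The last row holds for every $\lambda_a$ allowed by unitarity.*

| $\lambda_a\le$ | $k$ | Short-lived: $m_0<$ | Short-lived: $M_a<$ | Deeper vacuum: $m_0<$ | Deeper vacuum: $M_a<$ |
|---|---|---|---|---|---|
| 0 | 3 | 384 | 343 | 426 | 395 |
| 1 | 2 | 352 | 301 | 399 | 363 |
| 3.5 | 3/2 | 315 | 250 | 375 | 332 |
| $8\pi/3$ | 1 | 272 | 184 | 344 | 291 |

In the $(M_a,\tan\beta)$ scan, the strip $M_a<343$ GeV is excluded at every $\tan\beta$. This includes the intermediate values left open in Ref. [4]. With $\lambda_3=3$, unitarity is separately violated for $\tan\beta\gtrsim1.7$. That problem can be addressed by lowering $\lambda_3$, which leaves Table 2 unchanged.

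In the $(M_a,M_A)$ scan, write $\delta=(M_A^2-M_a^2)\sin^2\theta$, so that $m_0^2=M_a^2+\delta$. Equation (10) excludes $\delta>(436\text{ GeV})^2$. At $M_a=100$ GeV and $\lambda_a=0$, only the interval $1063<M_A<1250$ GeV escapes both limits.

For this plane the stability criterion is exact. For $100\text{ GeV}\le M_a\le M_A$, $M_A\ge412$ GeV and $0\le\lambda_a\le8\pi/3$, Appendix B shows that the vacuum is a global minimum **if and only if**

$$
3-\sqrt{\lambda\lambda_a}-M_a^2\le\delta\le3 .\tag{13}
$$

The true lifetime boundary is therefore bracketed by the two $m_0$ columns of Table 2. An exact tree-level bounce calculation could raise our limit on $m_0$ in this plane by at most 11% for $\lambda_a=0$, and by at most 27% for $\lambda_a=8\pi/3$.

## 4 Non-degenerate masses

Since the singlet limit does not involve $M_H$ or $M_{H^\pm}$, it applies directly to all three cases of Ref. [4].

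### 4.1 Case 1

Here $M_H=M_{H^\pm}=750$ GeV, $M_A=300$ GeV and $\sin\theta=1/\sqrt2$, so $m_0^2=(M_a^2+M_A^2)/2$. For every $\tan\beta$, we exclude $M_a<452$ GeV at $\lambda_a=0$ and $M_a<240$ GeV for any allowed $\lambda_a$. The measurements mainly disfavoured $\tan\beta\lesssim1$. The original version of this scenario [2] has vanishing portal couplings, and the singlet limit does not apply to it.

### 4.2 Case 2

Here $M_H=M_{H^\pm}$ and $M_A$ are scanned independently. Table 3 gives the limits on $M_A$, which hold for all $M_H$. In Ref. [4] the sensitivity was concentrated where one of the heavy bosons lies below about 500 GeV.

*Table 3: Limits in GeV for $\sin\theta=0.35$. They apply to Cases 2 and 3 and to the degenerate scan.*

| $M_a$ | Short-lived, $\lambda_a=0$ | Short-lived, any allowed $\lambda_a$ | Deeper vacuum, any allowed $\lambda_a$ |
|---|---|---|---|
| 100 | $M_A<1063$ | $M_A<729$ | $M_A<945$ |
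| 200 | $M_A<957$ | $M_A<563$ | $M_A<824$ |
| 300 | $M_A<747$ | no limit | $M_A<566$ |

The second doublet gives further limits at $\tan\beta=1$. On the $(\phi,C)$ plane, $m=M_{H^\pm}$, $\lambda_s=\lambda$ and $\zeta=M_H^2-M_{H^\pm}^2+3-\lambda$. Equation (8) with $k=2$ then excludes

$$
29M_{H^\pm}^2-14M_H^2<(1.42\text{ TeV})^2 .\tag{14}
$$

For $M_H=M_{H^\pm}$, the unrounded inequality excludes $M_H<367$ GeV. Equation (10), applied to $A_0$, also excludes $M_H^2-M_0^2>(436\text{ GeV})^2$. Both limits hold for any $\lambda_a$, $\lambda_P$ and $M_a$, and so also apply to the $M_a=500$ GeV scan.

### 4.3 Case 3

For $M_{H^\pm}=M_A$, Table 3 is unchanged. Equation (10), applied to $H_0$, excludes $M_A^2-M_H^2>(308\text{ GeV})^2$. Equation (14) excludes the opposite side of the diagonal, including all points with $M_H>1.44\,M_A$. These last two limits are independent of $\theta$, so they persist at small mixing, where the custodial-symmetry constraint disappears.

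## 5 Dependence on the DM mass

The DM parameters do not enter (7). Ref. [4] found little 95% confidence level exclusion in the $(M_\chi,M_a)$ plane. We exclude the whole band $M_a<343$ GeV for $\lambda_a=0$, and $M_a<184$ GeV for any allowed $\lambda_a$.

The $(M_\chi,\tan\beta)$ plane at $M_a=250$ GeV is excluded in its entirety for $\lambda_a\le3.5$. This includes the range $M_\chi\approx100$–$150$ GeV, where the observed relic density is obtained [4]. It also includes all $M_\chi>M_a/2$, where the on-shell invisible decay which drives the missing-momentum searches is closed.

## 6 Dependence on the mixing angle

At maximal mixing, $m_0^2=(M_a^2+M_A^2)/2$. We then exclude $M_a^2+M_A^2<(543\text{ GeV})^2$ for $\lambda_a=0$, and $M_a^2+M_A^2<(384\text{ GeV})^2$ for any allowed $\lambda_a$.

For $M_a\le M_A$, reducing $\sin\theta$ lowers $m_0$ and strengthens the limit. The vacuum constraint thus becomes stronger as the mediator production rate falls. As $\theta\to0$ it excludes $M_a<384$ GeV for $\lambda_a=0$, and $M_a<272$ GeV for any allowed $\lambda_a$, at every fixed $M_A$.

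We obtain no singlet lifetime limit in the $M_a=400$ GeV scans of Ref. [4] when $M_A\ge M_a$.

## 7 Departures from alignment

Misalignment affects (2) only through $\lambda$. For $M_H=600$ GeV, Eq. (3) gives $\lambda\le M_H^2/2<2.975$. At the default masses, with $k=1$ and $\lambda_a=0$,

$$
B\le\frac{9\pi^3}{4}\,\frac{12(0.865)+11(2.975)}{12(0.865)^2}<340 .
$$

The $M_a=250$ GeV misalignment scan is therefore excluded in its entirety, for every $\sin(\beta-\alpha)$ and $\tan\beta$.

## 8 A stable benchmark

The exclusions above apply to parameter points with the stated quartic couplings. The same masses can be made stable with a different choice. For alignment and $M_a\le M_A=M_H=M_{H^\pm}$, take

$$
\lambda_3=\lambda_{P1}=\lambda_{P2}=\frac{M_h^2+(M_A^2-M_a^2)\sin^2\theta}{v^2},\qquad \lambda_a=\frac{2M_h^2}{v^2}.\tag{15}
$$

At the default masses these values are 0.86 and 0.52.

With this choice $\sigma=2\lambda\le\lambda_P$, $\kappa=M_a^2$ and $M^2=M_0^2\le M_H^2$, so (11) holds. Moreover,

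$$
b^2=\delta\,(M_A^2-M_a^2)\cos^2\theta\le\delta M_0^2\le\lambda_PM_0^2,\qquad b^2\le M_0^2m_0^2 ,
$$

so (12) holds too. The vacuum is a global minimum for every $\tan\beta$ and $\theta$. Unitarity must still be checked at large $\delta$ or far from $\tan\beta=1$.

At $\tan\beta=1$ the potential is even in $H_0$. The only two-body decay of a new boson which involves the quartic couplings at tree level is then $A\to ha$, with coupling proportional to [2]

$$
\left[M_h^2+M_A^2-M_a^2+2(\lambda_P-\lambda_3)v^2\right]\sin\theta\cos\theta .
$$

Equation (15) keeps $\lambda_P=\lambda_3$. All tree-level two-body widths of the new bosons, and their leading-order resonant production rates, are therefore unchanged. The $haa$ coupling does change, so non-resonant mono-Higgs production and $h\to aa^*$ would need to be recalculated.

## 9 Conclusions

Equation (7) bounds the decay exponent of the 2HDM+a vacuum in terms of physical masses and couplings. In the model used for LHC interpretations it excludes $m_0<384$ GeV. This removes the default point, two complete planes from Ref. [4], and heavy pseudoscalar masses up to about 1 TeV in the non-degenerate scans. The region $m_0<272$ GeV is excluded for every singlet self-coupling allowed by unitarity.

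These limits reach heavy DM, intermediate $\tan\beta$ and small mixing, where collider sensitivity is weakest. They do not supersede the searches for light DM near $\tan\beta=1$, which reach higher mediator masses.

The analysis is at tree level and zero temperature, and we have not computed loop corrections. At the default point with $\lambda_a=0$, $m_0^2$ would have to rise by about half to leave the excluded region. For $\lambda_a>3.5$ the default vacuum is still not the global minimum, but we have not determined whether it is long-lived. Future interpretations can avoid the instability by adopting (15).

## Appendix A: The aligned potential

Define $M^2=-\mu_3/(\sin\beta\cos\beta)$. The doublet part of (1) is identically

$$
M^2\Phi'^\dagger\Phi'-(\lambda_4+2\lambda_5)\left(K_1K_2-|z|^2\right)-4\lambda_5(\operatorname{Im}z)^2+q(K_1,K_2),
$$

where $q$ is a quadratic polynomial. In our gauge,

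$$
\Phi'^\dagger\Phi'=\tfrac12Y,\qquad K_1K_2-|z|^2=\tfrac14XC^2,\qquad \operatorname{Im}z=\tfrac12\phi A_0 .
$$

The first three terms vanish and are stationary in the vacuum, so the same is true of $q$. It is therefore a quadratic form in the two independent combinations

$$
2(K_1+K_2)-1=X+Y-1,\qquad K_2\cot\beta-K_1\tan\beta=\phi H_0+Y\cot2\beta .
$$

Alignment removes the cross term, and the mass matrices fix the other coefficients. For $\lambda_{P1}=\lambda_{P2}$ this gives

$$
\begin{aligned}
V={}&\tfrac14\lambda(X+Y-1)^2+\tfrac12M^2Y+\tfrac12(M_H^2-M^2)(\phi H_0+Y\cot2\beta)^2\\
&+\tfrac12(M_{H^\pm}^2-M^2)XC^2+\tfrac12(M_0^2-M^2)XA_0^2\\
&+\tfrac12P^2\left[m_0^2+\lambda_P(X+Y-1)\right]+\tfrac14\lambda_aP^4-b\,\phi A_0P .
\end{aligned}\tag{A.1}
$$

The coefficient of $K_1K_2$ is $\lambda_3=2(M_{H^\pm}^2-M^2)+2\lambda-(M_H^2-M^2)$, which is the relation for $M^2$ in (5). Setting $\cot2\beta=0$ gives (4).

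## Appendix B: Proof of the stability criterion

**Necessity.** At $\phi=Y=0$,

$$
V=\tfrac14\lambda+\tfrac12(m_0^2-\lambda_P)P^2+\tfrac14\lambda_aP^4 ,
$$

which is non-negative for all $P$ exactly when $\kappa\ge0$. At $\phi=P=0$ and $Y=1$ we have $V=M^2/2$. Along $\phi=s_i$ the quartic term is $\tfrac12(M_i^2-M^2+2\lambda)\phi^4$. These give (11).

**Sufficiency for $X\ge1$.** Rewrite (4) as

$$
\begin{aligned}
V={}&\tfrac14\lambda(X-1-Y)^2+\tfrac12\lambda_PYP^2+\tfrac14\lambda_aP^4+\tfrac12(X-1)\sum_i(\zeta_i+\lambda)s_i^2\\
&+\tfrac12\sum_iM_i^2s_i^2+\tfrac12\left[m_0^2+\lambda_P(X-1)\right]P^2-b\,\phi A_0P .
\end{aligned}
$$

The first line is non-negative by (11). The second line is a quadratic form in $(s_i,P)$ with non-negative diagonal entries. Its only mixed block has determinant

$$
M_0^2\left[m_0^2+\lambda_P(X-1)\right]-b^2X=M_a^2M_A^2+(X-1)(\lambda_PM_0^2-b^2),
$$

which is positive by (12).

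**Sufficiency for $X\le1$.** With $t=1-X$, rewrite (4) as

$$
\begin{aligned}
V={}&\tfrac14\left[\sqrt\lambda\,(t-Y)-\sqrt{\lambda_a}\,P^2\right]^2+\tfrac12(\lambda_P-\sigma)YP^2\\
&+\tfrac12\sum_i(tM^2+XM_i^2)s_i^2+\tfrac12(t\kappa+Xm_0^2)P^2-b\,\phi A_0P .
\end{aligned}
$$

The first line and the diagonal entries of the second are again non-negative. Using $t+X=1$, the determinant of the mixed block is

$$
t^2M^2\kappa+tX\left(M^2m_0^2+\kappa M_0^2-b^2\right)+X^2M_a^2M_A^2\ge0 .
$$

Thus $V\ge0$ everywhere.

**Other values of $\tan\beta$.** If $M_H^2\ge M^2$, the only $\beta$-dependent term in (A.1) is non-negative. Dropping it leaves (4) with $M_H^2$ replaced by $M^2$, and the argument above applies to that potential.

**The benchmark plane.** Let $L=3-2\lambda=2.7418$ and $d=M_A^2-M_a^2\ge0$. Then $M^2=M_A^2-L$, $M_0^2=M_A^2-\delta$ and $b^2\le0.1075\,d^2$. Since $M_A\ge412$ GeV, we have $M^2>0.063$, and (11) reduces to (13).

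It remains to show that (13) implies (12). The first condition follows from $b^2\le\delta M_0^2\le3M_0^2$. For the second it suffices that $G=M^2m_0^2-b^2\ge0$. From (13) and $\lambda_a\le8\pi/3$ we have $m_0^2\ge1.96$. There are three ranges.

- For $d\le1$, $G\ge0.063\times1.96-0.1075>0$.
- For $1\le d\le15$, the identity $M^2=m_0^2+0.8775\,d-L$ gives $G\ge1.96\,(0.8775\,d-0.782)-0.1075\,d^2$. This function is concave and positive at both endpoints.
- For $d\ge15$, use the identity $G=M_a^2(M_A^2+\delta-L)-\delta(L-\delta)$. With $M_a\ge100$ GeV the first term exceeds $0.165\times14=2.31$. The subtracted term is at most $L^2/4<1.88$.

This establishes (13).
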